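\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\uapp}{u_{\mathrm{app}}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
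\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\mean}[1]{\langle #1\rangle}

\begin{document}
\title[Coupled Mode Asymptotics on the Optimal Time Scale]{Coupled Mode Asymptotics in the Periodic Nonlinear Schr\"odinger Equation on the Optimal Time Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wavepackets of width $\eps^{-1}$ in the one dimensional periodic nonlinear Schr\"odinger equation are known to follow the coupled mode equations (CMEs) for times $O(\eps^{-1})$. We prove that, if the CMEs have a spectral gap and the envelope is localized and below an $\eps$-independent size, the $L^2$-error is $O(\eps+\eps^2t)$ for all $t\ge0$. The approximation is then valid for all $t=o(\eps^{-2})$, also in the supremum norm, and a matching lower bound shows that this range is optimal. For envelopes of any size we justify the CMEs up to logarithmically long times. Here the coefficients need only be bounded, no condition on the band functions is imposed, and the perturbation of the medium may have any period and any absolutely convergent Fourier series. The error is controlled by an explicit small divisor sum. For Baire generic periods the convergence can be arbitrarily slow.
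\end{abstract}
\maketitle

\section{Introduction}

A broad wavepacket of small amplitude in a periodic medium is usually described through its envelope. Suppose that it is carried by two Bloch waves with the same frequency and opposite group velocities, and that a weak perturbation of the medium reflects one into the other. Then the two envelopes obey a system of nonlinear Dirac type, the \emph{coupled mode equations} (CMEs). This is the standard model for pulses in Bragg gratings \cite{AW,GWH}. We ask for which media, and for how long, it is correct.

We study
\begin{equation}\label{E:PNLS}
\ri\pa_tu+\pa_x^2u-(V(x)+\eps W(x))u-\sigma(x)|u|^2u=0,\qquad x,t\in\R,
\end{equation}
where $V$ and $\sigma$ are real, bounded and $2\pi$-periodic, and $W$ is real with
\begin{equation}\label{E:W}
W(x)=\sum_{n\ne0}a_ne^{\ri nk_Wx},\qquad k_W>0,\qquad \sum_n|a_n|<\infty .
\end{equation}
With $\phi_\pm$ the two Bloch waves of frequency $\omega_0$ and $A=(A_+,A_-)^T$ a solution of the CMEs, the approximation is
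\begin{equation}\label{E:uapp}
\uapp(x,t)=\eps^{1/2}e^{-\ri\omega_0t}\big(A_+(\eps x,\eps t)\phi_+(x)+A_-(\eps x,\eps t)\phi_-(x)\big).
\end{equation}
Its $L^2$-norm is of order one.

The CMEs were justified for media of vanishing contrast in \cite{GWH,SU}, and for finite contrast with $W=0$ in \cite{GMS}. The closest earlier result is due to Dohnal and Helfmeier \cite[Theorem 1]{DH}, who proved $\|u-\uapp\|_{L^\infty}\le c\eps^{3/2}$ for $0\le t\le T_0/\eps$. They assume that $V,\sigma$ are continuous, that $W\in C^2$, that the band functions and eigenfunctions satisfy a regularity condition, and that $W$ is a trigonometric polynomial if $k_W$ is irrational. Dohnal and Wahlers \cite{DW} extended this to higher dimensions for trigonometric polynomials $W$. Estimates in Sobolev norms at Dirac points were obtained by Arbunich and Sparber \cite{AS} in two dimensions and recently by Danesi \cite{Da} in one. All these results stop at $t=O(\eps^{-1})$. For the linear equation on a honeycomb lattice, Fefferman and Weinstein \cite{FW} reach $t=O(\eps^{-2+\eta})$ for any $\eta>0$.

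Our main result, Theorem \ref{T:long}, covers the whole range $t=o(\eps^{-2})$ for the nonlinear equation. If the CMEs have a spectral gap and the initial envelope is small and localized, then
$$\|u(t)-\uapp(t)\|_{L^2}\le C(\eps+\eps^2t)\qquad\text{for all }t\ge0 .$$
There is a corresponding estimate in the supremum norm, and the term $\eps^2t$ is attained. The smallness condition does not depend on $\eps$. The class of admissible media contains that of \cite{DH}.

For envelopes of any size, in particular for gap solitons, Theorem \ref{T:gen} contains the theorem of \cite{DH}. It needs no hypothesis on the medium beyond those stated with \eqref{E:PNLS}, and it extends to logarithmically long times. The rate $\eps^{3/2}$ persists for $W\in C^2$ and almost every $k_W$. Proposition \ref{P:slow} shows that it does not persist for every $k_W$, even if $W$ is analytic.

We use two-scale expansions as in \cite{GMS,AS,Da}, the $L^1$-spaces of \cite{SU,DH}, and Kato's idea \cite{Ka} of differentiating in time rather than in space. Dispersive decay as a source of errors growing linearly in time appears in \cite{BLZ} for the nonrelativistic limit of the Klein--Gordon equation. Decay of small solutions of the CMEs is treated in \cite[Section 5]{Pe}, and for the Thirring model in \cite{CL}. We need the sharp decay rate uniformly for a singular perturbation of the CMEs, and we prove it here. The proof uses Klainerman's boost \cite{Kl}, analysis along rays as in \cite{De,LS,CL}, and averaging over narrow cones in the spirit of \cite{IT}. The local conservation of mass takes the place of the usual normal form. A second difficulty is that $\uapp(\cdot,0)$ excites other Bloch bands. We control this part of the solution by localizing it in temporal frequency.

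\subsection{Outline}
Section \ref{S:Bloch} introduces the carrier waves and two linear lemmas. In Section \ref{S:formal} we derive the CMEs and their first correction. The results are stated and proved in Section \ref{S:just}. Section \ref{S:disc} shows that the spectral gap is needed and lists what remains open.

\section{Linear Bloch Waves and the Carrier Frequency}\label{S:Bloch}

Set $L:=-\pa_x^2+V-\omega_0$. We say that $f$ \emph{has wavenumber} $\xi\in\R$ if $f\in L^\infty(\R)$ and $f(x+2\pi)=e^{2\pi\ri\xi}f(x)$. The mean value of $f$ over $\R$ is denoted by $\mean f$. It vanishes unless $\xi\in\Z$.

We choose $\omega_0$ such that all solutions of $L\phi=0$ are bounded. By Floquet theory \cite{Ea} this gives the two cases considered in \cite{DH}.
\begin{itemize}
\item[(a)] There is a solution with wavenumber $k_0\in(0,\frac12)$. Then $\omega_0=\omega(k_0)$ for a band function $\omega$, which is analytic near $k_0$.
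\item[(b)] All solutions have the same wavenumber $k_0\in\{0,\frac12\}$.
\end{itemize}
In both cases there is a solution $\phi_+$ with wavenumber $k_0$ such that $\mean{|\phi_+|^2}=1$ and $\mean{\phi_+^2}=0$. In case (b) one takes $(e_1+\ri e_2)/\sqrt2$ for a real orthonormal basis $e_1,e_2$ of solutions. Put $\phi_-:=\overline{\phi_+}$ and let $\Phi$ be the row vector $(\phi_+,\phi_-)$. Up to constant factors these are the carriers of \cite{DH}. The group velocity $c_g:=2\Im(\overline{\phi_+}\phi_+')$ is a Wronskian, hence a nonzero constant. With
$\tau_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\tau_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ we have
\begin{equation}\label{E:Phi}
\mean{\Phi^*\Phi}=I,\qquad 2\mean{\Phi^*\Phi'}=\ri c_g\tau_3,\qquad \Phi\tau_3\Phi^*=0,\qquad \Phi'\tau_3\Phi^*=\ri c_g .
\end{equation}

Let $\Pi f:=\Phi\mean{\Phi^*f}$. Let $d(\xi)$ be the smallest positive number among $1$ and $\dist(\xi\pm k_0,\Z)$.

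\begin{lemma}\label{L:R}
If $f$ has wavenumber $\xi$, there is a unique bounded function $Rf$ with $LRf=f-\Pi f$ and $\Pi Rf=0$. It has wavenumber $\xi$, and $\|Rf\|_{W^{2,\infty}}\le C\|f\|_{L^\infty}/d(\xi)$. Moreover, $\mean{\bar f\,Rg}=\mean{\overline{Rf}\,g}$.
\end{lemma}
\begin{proof}
A function $g$ with wavenumber $\xi'$ and mean zero has a primitive with the same wavenumber. It is $(e^{2\pi\ri\xi'}-1)^{-1}\int_x^{x+2\pi}g$ if $\xi'\notin\Z$, and $\int_0^xg$ otherwise. Use this to integrate the two components of $B'=\ri c_g^{-1}\tau_3\Phi^*(f-\Pi f)$. By \eqref{E:Phi} we have $\Phi B'=0$ and $L(\Phi B)=-\Phi'B'=f-\Pi f$. So $Rf:=(1-\Pi)\Phi B$ has the stated properties. Uniqueness holds because $\Pi$ is the identity on $\ker L$. Finally, $\mean{\bar fRg}=\mean{\overline{LRf}\,Rg}=\mean{\overline{Rf}\,LRg}=\mean{\overline{Rf}\,g}$.
\end{proof}

The second lemma improves Sobolev's inequality for functions concentrated near one frequency. It is uniform across band edges.

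\begin{lemma}\label{L:sob}
For all $\mu\in\R$, $h\in(0,1]$ and $f\in H^2(\R)$,
$$\|f\|_{L^\infty}\le C(1+|\mu|)^{1/2}h^{1/4}\big(\|f\|_{L^2}+h^{-1}\|(L-\mu)f\|_{L^2}\big).$$
\end{lemma}
\begin{proof}
Let $g=(L-\mu)f$. If $\mu\le-1-\|V-\omega_0\|_{L^\infty}$, then $\|f\|_{H^1}\le\|g\|_{L^2}$ and we are done. For all other $\mu$ the solutions of $(L-\mu)\phi=0$ with $\phi(y)=0$, $\phi'(y)=1$ are uniformly bounded on $[y-2\pi,y+2\pi]$. Every solution of this equation satisfies $\phi(x+2\pi)+\phi(x-2\pi)=\lambda\phi(x)$, where $\lambda\in\R$ is the trace of the monodromy matrix. Fix $x$ and put $f_n=f(x+2\pi n)$. Variation of constants and Sobolev's inequality on each period give
$$\|f_{n+1}+f_{n-1}-\lambda f_n\|_{\ell^2}\le C\|g\|_{L^2},\qquad \|f_n\|_{\ell^2}\le C(1+|\mu|)^{1/2}(\|f\|_{L^2}+\|g\|_{L^2}).$$
We have $\int_0^{2\pi}(h+|2\cos y-\lambda|)^{-2}dy\le Ch^{-3/2}$ uniformly in $\lambda$. Apply the Cauchy--Schwarz inequality with this weight to the Fourier series with coefficients $f_n$. The result is $|f_0|\le Ch^{-3/4}(h\|f_n\|_{\ell^2}+\|g\|_{L^2})$.
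\end{proof}

\section{Formal Asymptotics}\label{S:formal}

Put $\psi:=\eps^{-1/2}e^{\ri\omega_0t}u$ and $\cN(\psi):=\sigma|\psi|^2\psi$. Then \eqref{E:PNLS} reads $\Res(\psi)=0$, where
$$\Res(\psi):=\ri\pa_t\psi-L\psi-\eps W\psi-\eps\cN(\psi).$$
For a function $f(x,X,T)$ evaluated at $X=\eps x$, $T=\eps t$, we have
\begin{equation}\label{E:two}
\Res(f)=-Lf+\eps\big(\ri\pa_Tf+\cA f-\cN(f)\big)+\eps^2\pa_X^2f,\qquad \cA:=2\pa_x\pa_X-W .
\end{equation}
Here $L$, like $\Pi$ and $R$ below, acts on the first variable only. For $f=\Phi A$ the term of order $\eps$ is $\ri\Phi\pa_TA+\cF(A)$, with
$$\cF(A):=\cA\Phi A-\cN(\Phi A).$$
Requiring that $\Pi$ annihilate this term, we obtain from \eqref{E:Phi} the CMEs
\begin{equation}\label{E:CME}
\ri\pa_TA+\ri c_g\tau_3\pa_XA+(\kappa_s+\kappa\tau_1)A+N(A)=0,
\end{equation}
where
$$\kappa_s=-\mean{W|\phi_+|^2},\qquad \kappa=-\mean{W\phi_-^2},\qquad N(A)=-\mean{\Phi^*\cN(\Phi A)} .$$
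The phase of $\phi_+$ is fixed so that $\kappa\ge0$. The linear part has a spectral gap exactly if $\kappa>0$. The map $N$ is the gradient of a real, gauge invariant quartic form. Hence $\bar A\cdot N(A)$ is real, and \eqref{E:CME} conserves the mass $\|A\|_{L^2}^2$ and the momentum $(\ri\pa_XA,A)_{L^2}$.

\subsection{The second order}\label{S:second}
On long time intervals we need one more term of the expansion. For this we assume the following.
\begin{itemize}
\item[(D)] Either $k_W\in\Q$; or $W$ is a trigonometric polynomial; or $W\in C^\infty$ and for each $j\in\Z$ there are $c,\gamma>0$ such that, for all $n\in\Z$, $\dist(nk_W+jk_0,\Z)$ is zero or at least $c(1+|n|)^{-\gamma}$.
\end{itemize}
Let $\cQ$ be the set of sums $\sum f_{jn}$ over finitely many $j$, where $f_{jn}$ has wavenumber $nk_W+jk_0$. In the first two cases of (D) we admit finitely many $n$. In the third case we require that $\|f_{jn}\|_{L^\infty}$ decay faster than every power of $n$. Then $\cQ$ is an algebra which contains $\sigma,W,\phi_\pm,\phi_\pm'$. By Lemma \ref{L:R}, both $R$ and $\pa_xR$ map $\cQ$ into itself, and $\sum\|Rf_{jn}\|_{W^{2,\infty}}<\infty$.

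Define the matrix differential operator
$$M:=-\pa_X^2-\mean{\Phi^*\cA R\cA\Phi}.$$
It has order at most two and constant coefficients. Its symbol
$$K^2I-\mean{(\cA_K\Phi)^*R\cA_K\Phi},\qquad \cA_K=2\ri K\pa_x-W,$$
is Hermitian by Lemma \ref{L:R}. The coefficient of $K^2$ is $I-4\mean{\Phi'^*R\Phi'}$. In case (a) this matrix is diagonal because $2k_0\notin\Z$. By the second order perturbation formula for a simple eigenvalue it then equals $\frac12\omega''(k_0)I$.

Let $B$ solve the \emph{extended CMEs}
\begin{equation}\label{E:ext}
\ri\pa_TB+\ri c_g\tau_3\pa_XB+(\kappa_s+\kappa\tau_1)B+N(B)=\eps MB .
\end{equation}
Put $\cG:=(\ri\pa_T+\cA)R\cA\Phi B+\Phi\pa_X^2B$ and
\begin{equation}\label{E:Psi}
\Psi:=\Phi B+\eps\psi_1+\eps^2\psi_2,\qquad \psi_1:=R\cF(B),\qquad \psi_2:=R\cG .
\end{equation}
Equation \eqref{E:ext} says that $\ri\Phi\pa_TB+\Pi\cF(B)=\eps\Phi MB$. Since $\Pi R=0$, we also have $\Pi\cG=-\Phi MB$. These two terms cancel in \eqref{E:two}, which leaves
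\begin{equation}\label{E:res2}
\begin{aligned}
\eps^{-1}\Res(\Psi)={}&\cN(\Phi B)-\cN(\Psi)-\eps(\ri\pa_T+\cA)R\cN(\Phi B)\\
&+\eps^2\big((\ri\pa_T+\cA)\psi_2+\pa_X^2\psi_1\big)+\eps^3\pa_X^2\psi_2 .
\end{aligned}
\end{equation}
All terms of order $\eps$ on the right are at least cubic in $B$. They therefore decay in time when $B$ disperses.

\section{Rigorous Justification of the CMEs}\label{S:just}

We assume throughout that $V,\sigma,W$ are as in \eqref{E:PNLS}, \eqref{E:W}, and that $\omega_0$ is as in Section \ref{S:Bloch}. By $u$ we mean the unique solution of \eqref{E:PNLS} in $C(\R,L^2)\cap L^4_{\rm loc}(\R,L^\infty)$ with $u(\cdot,0)=\uapp(\cdot,0)$. It conserves the $L^2$-norm, and it lies in $C(\R,H^2)\cap C^1(\R,L^2)$ if $u(\cdot,0)\in H^2$; see \cite{Ka} and \cite[Chapters 4, 5]{Ca}.

Write $\|\hat a\|_{L^p_r}:=\|(1+|K|)^r\hat a\|_{L^p}$. The small divisors enter through
$$d_n:=\min_\pm d(nk_W\pm k_0),\qquad \rho(\eps):=\eps+\sum_n|a_n|\min\{1,\eps/d_n\}.$$

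\begin{theorem}\label{T:gen}
Let $A$ solve \eqref{E:CME} with $\hat A\in C([0,T_0],L^1_2\cap L^2)$ and $\|\hat A(T)\|_{L^1_2}\le K_A$. There is a constant $C$, which depends on $K_A$ but not on $T_0$, with the following property. If $\eps\in(0,1]$, $0\le t\le T_0/\eps$ and $C\rho(\eps)e^{C\eps t}\le1$, then $u(x,t)\to0$ as $|x|\to\infty$ and
$$\|u(t)-\uapp(t)\|_{L^\infty}\le C\eps^{1/2}\rho(\eps)e^{C\eps t}.$$
If moreover $A\in C([0,T_0],H^2)$ with norm at most $K_A$, then also
$$\|u(t)-\uapp(t)\|_{L^2}\le C\rho(\eps)e^{C\eps t}.$$
\end{theorem}

By dominated convergence $\rho(\eps)\to0$, so the CMEs are valid for every $k_W$. If $\sum|a_n|/d_n<\infty$, then $\rho(\eps)=O(\eps)$. This holds if $k_W\in\Q$ or if $W$ is a trigonometric polynomial, which recovers \cite[Theorem 1]{DH}. For $W\in C^2$ it holds whenever $d_n\ge c|n|^{-\gamma}$ with $\gamma<3/2$. By the Borel--Cantelli lemma this covers almost every $k_W$, and in the Bragg case $k_W=2k_0$ it covers almost every $k_0$. For the gap solitons of \cite{AW} the bound $K_A$ is independent of $T_0$. If $\rho(\eps)=O(\eps)$, they are therefore justified for $t\le c\,\eps^{-1}\log(1/\eps)$.

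No rate of convergence holds for all $k_W$.

\begin{proposition}\label{P:slow}
There are real analytic $2\pi$-periodic functions $V,w$ and a frequency $\omega_0$ with the following property. Let $A\ne0$ be as in Theorem \ref{T:gen} for $\kappa=\kappa_s=0$, and let $0<\varrho(\eps)\to0$ as $\eps\to0$. Then for a residual set of $k_W>0$ the potential $W(x)=w(k_Wx)$ gives $\kappa=\kappa_s=0$, and
$$\limsup_{\eps\to0}\ \sup_{0\le t\le T_0/\eps}\frac{\|u(t)-\uapp(t)\|_{L^\infty}}{\eps^{1/2}\varrho(\eps)}=\infty .$$
\end{proposition}

We now state the main result. Put $\|a\|_{\Sigma^s}:=\|a\|_{H^s}+\|Xa\|_{H^s}$.

\begin{theorem}\label{T:long}
Assume {\rm(D)} and $\kappa>0$. There are an absolute constant $s\in\mathbb N$ and constants $\delta_0,\eps_0,C>0$ with the following property. Let $A_0$ be a Schwartz function with $\delta:=\|A_0\|_{\Sigma^s}\le\delta_0$. Then the solution of \eqref{E:CME} with $A(\cdot,0)=A_0$ is global, and for all $\eps\in(0,\eps_0)$
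\begin{align}
\|u(t)-\uapp(t)\|_{L^2}&\le C\delta\,(\eps+\eps^2t)&&\text{for all }t\ge0,\label{E:L2}\\
\|u(t)-\uapp(t)\|_{L^\infty}&\le \frac{C\delta\,\eps^{1/2}}{(1+\eps t)^{1/2}}\,\big(\eps^{1/120}+\eps^2t\big)&&\text{for }0\le t\le\eps^{-2}.\label{E:Linf}
\end{align}
The time scale is optimal. Suppose that case {\rm(a)} holds with $\omega''(k_0)\ne0$. Then there is $K_0$ with the following property. Let $A_0=\delta a$, where $\|a\|_{\Sigma^s}=1$, $|(\ri a',a)_{L^2}|\ge K_0\|a\|_{L^2}^2$, and $\delta>0$ is sufficiently small depending on $a$. Then, with $c>0$ independent of $\eps$,
\begin{equation}\label{E:low}
\|u(t)-\uapp(t)\|_{L^2}\ge c\,\eps^2t\qquad\text{for }c^{-1}\eps^{-1}\le t\le c\,\eps^{-2}.
\end{equation}
\end{theorem}

The first factor in \eqref{E:Linf} is the amplitude of the dispersing wavepacket. The relative error thus tends to zero in both norms whenever $t=o(\eps^{-2})$.

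\subsection{Function Spaces}
Let $\B=(-\frac12,\frac12]$, and let $\tilde f(x,k)=\sum_{j\in\Z}\hat f(k+j)e^{\ri jx}$ be the Bloch transform, so that $f(x)=\int_\B e^{\ri kx}\tilde f(x,k)\,dk$. Take $\nu=0$ for the first assertion of Theorem \ref{T:gen} and $\nu=1$ for the second. For functions $f(x)$ and envelopes $a(X)$ we use the norms
$$\|f\|_{\cX^r}:=\|\tilde f\|_{L^1(\B,H^r_{\rm per})}+\nu\eps^{1/2}\|\tilde f\|_{L^2(\B,H^r_{\rm per})},\qquad |a|_r:=\|\hat a\|_{L^1_r}+\nu\|\hat a\|_{L^2_r}.$$
The following facts hold uniformly in $\eps\in(0,1]$.
\begin{itemize}
\item[(F1)] $e^{-\ri tL}$ is a strongly continuous group of isometries of $\cX^0$, and $\|f\|_{\cX^2}$ is equivalent to $\|f\|_{\cX^0}+\|Lf\|_{\cX^0}$. Indeed, $L$ acts on each fibre as a self-adjoint operator with domain $H^2_{\rm per}$.
\item[(F2)] If $g$ has a wavenumber, then $\|gf\|_{\cX^0}\le\|g\|_{L^\infty}\|f\|_{\cX^0}$. Indeed, a periodic factor acts fibrewise, and $e^{\ri\xi x}$ translates the $1$-periodic function $k\mapsto\|\tilde f(\cdot,k)\|_{L^2}$. In particular, $\sigma$ and $W$ are bounded multipliers on $\cX^0$.
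\item[(F3)] $\|\hat f\|_{L^1}\le C\|f\|_{\cX^2}$ and $\|fg\|_{\cX^0}\le C\|f\|_{\cX^2}\|g\|_{\cX^0}$, by Sobolev's and Young's inequalities.
\item[(F4)] If $g$ has a wavenumber, then $\|g\,a(\eps\cdot)\|_{\cX^0}\le C\|g\|_{L^\infty}|a|_0$ and $\|g\,a(\eps\cdot)\|_{\cX^2}\le C\|g\|_{W^{2,\infty}}(|a|_0+\eps^2|a|_2)$. This follows from (F2) and the product rule.
\end{itemize}
For data in $\cX^2$ the equation $\Res(\psi)=0$ has a local solution in $C(\cX^2)\cap C^1(\cX^0)$, which persists as long as its $\cX^2$-norm is bounded. As in \cite{Ka}, one differentiates Duhamel's formula in $t$ and reads off $L\psi$ from the equation. By (F1)--(F3) this gives a contraction for short times. The linear equation with the potential $\eps(W+\sigma|\psi|^2)$ is uniquely solvable both in $\cX^0$ and in $\cX^0\cap L^2$. Hence $\psi$ stays in $L^2$ if it starts there, and it is the solution fixed above.

\subsection{Proofs of Theorem \ref{T:gen} and Proposition \ref{P:slow}}

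\begin{proof}[Proof of Theorem \ref{T:gen}]
By \eqref{E:CME} we have $|\pa_T^jA|_{2-j}\le C$ for $j=0,1,2$. Write $\cF(A)=\sum_\iota f_\iota(x)b_\iota(X,T)$. Here $f_\iota$ is one of the functions $2\phi_\pm'$ and $-a_ne^{\ri nk_Wx}\phi_\pm$, or $-\sigma$ times a product of three carriers. Correspondingly, $b_\iota$ is $\pa_XA_\pm$, $A_\pm$ or a cubic monomial. Thus $|\pa_T^jb_\iota|_{1-j}\le C$ for $j=0,1,2$. Let $\cI$ consist of all indices except those coming from modes of $W$ with $d_n\le\eps$. By Lemma \ref{L:R},
$$\eps\sum_{\iota\in\cI}\|Rf_\iota\|_{W^{2,\infty}}+\sum_{\iota\notin\cI}\|f_\iota\|_{L^\infty}\le C\rho .$$
Let $\chi$ be the Fourier cut-off to $|K|\le1/\eps$ in the variable $X$. It satisfies $\eps|\chi a|_{r+1}\le2|a|_r$ and $|(1-\chi)a|_r\le\eps|a|_{r+1}$. In this proof we use the ansatz
$$\Psi:=\Phi\chi A+\eps\psi_1,\qquad\psi_1:=\sum_{\iota\in\cI}Rf_\iota\,\chi b_\iota .$$
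By (F4), $\|\Psi-\Phi A\|_{\cX^2}\le C\rho$, $\|\Psi\|_{\cX^2}\le C$ and $\|\pa_t\Psi\|_{\cX^0}\le C\eps$. From \eqref{E:two} and \eqref{E:CME} we get
$$\Res(\Psi)=\eps\sum_{\iota\notin\cI}(1-\Pi)f_\iota\,\chi b_\iota+\eps^2(\ri\pa_T+\cA)\psi_1+\eps^2\pa_X^2\Psi+\eps\big(\chi\cN(\Phi A)-\cN(\Psi)\big).$$
Each of the four terms is $O(\eps\rho)$ in $\cX^0$ by (F2)--(F4). The same is true of their derivatives $\pa_t=\eps\pa_T$. In the first three terms the cut-off lets the factor $\eps$ pay for the additional derivative. In the last term both $\pa_t\chi\cN(\Phi A)$ and $\pa_t\cN(\Psi)$ are $O(\eps)$.

The error $e=\psi-\Psi$ satisfies
$$\ri\pa_te=Le+\eps G-\Res(\Psi),\qquad G:=We+\cN(\Psi+e)-\cN(\Psi).$$
Let $y:=\|e\|_{\cX^0}+\|\pa_te\|_{\cX^0}$. Since $\|e(0)\|_{\cX^2}\le C\rho$, the equation gives $y(0)\le C\rho$. As long as $\|e\|_{\cX^2}\le1$, the equation and (F1)--(F3) give
$$\|G\|_{\cX^0}\le Cy,\qquad\|e\|_{\cX^2}\le C(y+\eps\rho),\qquad\|\pa_tG\|_{\cX^0}\le C(y+\|e\|_{\cX^2}).$$
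Duhamel's formula for $e$ and for $\pa_te$ yields $y(t)\le C\rho+C\eps\int_0^t(y+\rho)\,dt'$. Hence $\|e(t)\|_{\cX^2}\le C\rho e^{C\eps t}$, and by continuity this holds for as long as the right hand side is at most $\frac12$. The theorem follows from (F3), the Riemann--Lebesgue lemma and Plancherel's identity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:slow}]
Let $P(x)=\sum_{m\in\Z}2^{-|m|}e^{\ri mx}>0$ and $w=P-1$. Choose $c_g>0$ such that $k_0:=\frac12c_g\mean{1/P}$ is an irrational number in $(0,\frac12)$. Put
$$\phi_+(x)=\sqrt{P(x)}\,\exp\Big(\frac{\ri c_g}2\int_0^x\frac{dy}{P(y)}\Big),\qquad V=\frac{(\sqrt P)''}{\sqrt P}-\frac{c_g^2}{4P^2},\qquad\omega_0=0 .$$
Then $L\phi_+=0$ and $|\phi_+|^2=P$. If $k_W$ lies outside the countable set $\Q+\Q k_0$, then $\kappa=\kappa_s=0$.

Keep $\uapp$ fixed and let $k_W$ vary. Let $O_j$ be the set of all $k_W>0$ such that $\|u(t)-\uapp(t)\|_{L^\infty}>j\eps^{1/2}\varrho(\eps)$ for some $\eps<1/j$ and some $t\in[0,T_0/\eps]$. For fixed $\eps$ and $t$ the map $k_W\mapsto u(t)\in L^2$ is continuous, by Strichartz estimates and dominated convergence. The supremum norm is lower semicontinuous on $L^2$, so $O_j$ is open.

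If $k_W$ is rational, then $\kappa=0$ and
$$\kappa_s=-\sum_{n\ne0,\ nk_W\in\Z}2^{-|n|-|nk_W|}<0 .$$
The CMEs for this $k_W$ have the solution $e^{\ri\kappa_sT}A$. Choose $T$ with $e^{\ri\kappa_sT}\ne1$ and $A(\cdot,T)\neq0$. By Theorem \ref{T:gen} and \eqref{E:Phi}, $\eps^{-1/2}\|u-\uapp\|_{L^\infty}$ at $t=T/\eps$ stays away from zero as $\eps\to0$. Thus $O_j$ contains all positive rationals. By Baire's theorem $\bigcap_jO_j\setminus(\Q+\Q k_0)$ is the required set.
\end{proof}

\subsection{Decay for the Extended CMEs}\label{S:decay}
From now on $\theta>0$ is a small parameter and $s\ge10/\theta$. We write $T^{\alpha+}$ for $T^{\alpha+C_0\theta}$ and $\eps^{\alpha-}$ for $\eps^{\alpha-C_0\theta}$. Here $C_0$ is a numerical constant, independent of $\theta$ and $s$, which may increase from line to line. Since it does so only finitely often, $\theta$ and $s$ can be fixed as absolute constants. All other constants may depend on them.

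In this subsection we remove $\kappa_s$ by a phase factor, and we replace $(X,T,\eps)$ by $(\kappa X/c_g,1+\kappa T,\eps/\kappa)$. With rescaled $M$ and $N$, equation \eqref{E:ext} becomes
\begin{equation}\label{E:norm}
\cP B=\ri N(B)-\ri\eps MB,\qquad B(\cdot,1)=A_0,\qquad\cP:=\pa_T+\tau_3\pa_X-\ri\tau_1 .
\end{equation}
The case $\eps=0$ is \eqref{E:CME}, and we denote its solution by $A$.

\begin{proposition}\label{P:decay}
Let $\eps\in[0,1]$, and let $A_0$ be a Schwartz function for which $\delta=\|A_0\|_{\Sigma^s}$ is sufficiently small. Then $B$ exists for $1\le T\le1+1/\eps$, globally if $\eps=0$. On this interval, with $D:=B-A$,
\begin{gather}
\|B\|_{H^s}+T^{1/2}\|B\|_{W^{8,\infty}}\le C\delta T^{0+},\qquad \|B\|_{H^2}+T^{1/2}\|B\|_{W^{2,\infty}}\le C\delta,\label{E:dec}\\
\|D\|_{L^2}\le C\delta\eps T,\qquad T^{1/2}\|D\|_{L^\infty}\le C\delta(\eps^{1/120}+\eps T).\label{E:diff}
\end{gather}
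The constants and the smallness condition do not depend on $\eps$.
\end{proposition}

The proof rests on a linear lemma. We use the notation
$$Z:=T\pa_X+X\pa_T,\qquad v:=X/T,\qquad\ell:=1-|v|,\qquad\zeta:=(|X|-T)_+ .$$

\begin{lemma}\label{L:ray}
Let $U$ be a smooth $\C^2$-valued function on a time interval starting at $T=1$, and let $F:=\cP U$. Suppose that
\begin{equation}\label{E:rough}
\|U\|_{H^s}+\|ZU\|_{H^8}+T\|F\|_{H^8}+\|\zeta U\|_{L^2}+T^{1/2}\|U\|_{W^{8,\infty}}\le C\Lambda T^{0+}.
\end{equation}
Then $\|U\|_{H^2(|v|\ge2)}\le C\Lambda$, and for $j\le2$
\begin{align}
|\pa_X^jU|&\le C\Lambda(|\ell|^3T^{-1/2+}+T^{-1+})&&\text{if }|v|\le2,\label{E:r1}\\
|\pa_X^jU|&\le C\Lambda T^{-1/2-1/60}&&\text{if }\ell\le T^{-1/60},\label{E:r2}\\
|\pa_X^jU|&\le C\ell^{-2}(|U|+\Lambda T^{-1+})&&\text{if }|v|<1.\label{E:r3}
\end{align}
Further, fix a smooth $g\ge0$ supported in $[-1,1]$ with $\int g=1$. For $\ell_0:=1-|v_0|>0$ and $0<h\le\ell_0/2$ put $g_h(v)=h^{-1}g((v-v_0)/h)$ and
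$$m(T):=\int g_h\Big(\frac XT\Big)|U|^2dX,\qquad Q(v,T):=T\Big(\frac{|U_+|^2}{1+v}+\frac{|U_-|^2}{1-v}\Big).$$
Then, for $T_1\le T_2$,
\begin{gather}
|m(T)-Q(v_0,T)|\le C\Lambda^2T^{0+}\big(\ell_0^{-2}h^{1/2}+h^{-1}T^{-1/2}\big),\label{E:mQ}\\
m(T_2)-m(T_1)=2\int_{T_1}^{T_2}\!\!\int g_h\Re(\bar U\cdot F)\,dX\,dT+O\big(\Lambda^2h^{-1}T_1^{-1/2+}\big).\label{E:mm}
\end{gather}
\end{lemma}
\begin{proof}
Eliminating $\pa_TU$ from $ZU$ gives
\begin{equation}\label{E:ode}
(1-v\tau_3)\pa_XU=-\ri v\tau_1U+r,\qquad r:=T^{-1}ZU-vF .
\end{equation}
By \eqref{E:rough}, the remainder $r$ is $O(\Lambda T^{-1+})$ in $H^8(|v|\le2)$, and hence in $W^{7,\infty}(|v|\le2)$. Note that $\pa_Xv=1/T$. Solving \eqref{E:ode} for $\pa_XU$ and differentiating once gives \eqref{E:r3}.

For $|v|\le\frac12$ the bound \eqref{E:r1} is contained in \eqref{E:rough}. For $\frac12\le|v|\le2$ solve \eqref{E:ode} for $U$ and differentiate. This gives
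$$\pa_X^jU=\Gamma\pa_X^{j+1}U+O(\Lambda T^{-1+})\quad(j\le7),\qquad\Gamma:=\ri v^{-1}\tau_1(1-v\tau_3).$$
Since $\Gamma^2=(1-v^{-2})I$, six iterations prove \eqref{E:r1}.

If $|\ell|\le T^{-1/60}$, then \eqref{E:r2} follows from \eqref{E:r1}. On the two half-lines where $\ell\le-T^{-1/60}$ we have $\zeta\ge T^{59/60}$. There the $L^2$-norm of $U$ is $O(\Lambda T^{-59/60+})$. By interpolation with $H^s$ the same holds for the $H^3$-norm. This proves \eqref{E:r2} and the bound on $|v|\ge2$.

Let $J:=|U_+|^2-|U_-|^2$ and $p:=\Im(\overline{U_+}U_-)$. We regard these as functions of $(v,T)$, so that $\pa_v=T\pa_X$. For $|v|<1$, equation \eqref{E:ode} gives
$$T|U|^2=Q-\pa_vp+O(\ell^{-1}T|U||r|),\qquad\pa_v\big((1-v^2)Q\big)=2T^2\Re(\bar U\cdot r)-TJ .$$
By the second identity $(1-v^2)Q$ is $O(\Lambda^2T^{0+})$ in $H^1((-1,1),dv)$. Hence $Q$ varies by $O(\Lambda^2T^{0+}\ell_0^{-2}h^{1/2})$ on the support of $g_h$. Now integrate the first identity against $g_h\,dv$ and move the derivative from $p$ onto $g_h$. As $p=O(\Lambda^2T^{-1+})$ and $T|U||r|=O(\Lambda^2T^{-1/2+})$, we get \eqref{E:mQ}.

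The mass balance $\pa_T|U|^2+\pa_XJ=2\Re(\bar U\cdot F)$ gives
$$m'(T)=\int g_h'(v)\big(J-v|U|^2\big)\,dv+2\int g_h\Re(\bar U\cdot F)\,dX .$$
Let $S=\pa_T+v\pa_X$ be the time derivative at fixed $v$. By \eqref{E:ode} we have $SU_\pm=\ri(1\pm v)U_\mp+F_\pm\mp r_\pm$. Therefore
$$J-v|U|^2=Sp+O\big(|U|(|F|+|r|)\big)=Sp+O(\Lambda^2T^{-3/2+}).$$
So the flux is a time derivative up to an integrable error. Integration in $T$ gives \eqref{E:mm}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:decay}]
The linear part of \eqref{E:norm} generates a unitary group on every $H^k$ and preserves the Schwartz class. Thus $B$ exists, and is a Schwartz function of $X$, as long as it is bounded. Consider a subinterval of $[1,1+1/\eps]$ starting at $1$ on which
$$\beta:=\sup T^{1/2}\|B\|_{L^\infty}\le\delta^{1/2}.$$
Put $\Lambda:=\delta+\delta^\theta\beta^{1-\theta}$. We use $\eps T\le2$ throughout.

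\emph{Step 1: $B$ satisfies \eqref{E:rough}.} Moser's inequality gives $\frac d{dT}\|B\|_{H^s}\le C\beta^2T^{-1}\|B\|_{H^s}$. So $\|B\|_{H^s}\le C\delta T^\theta$ for small $\delta$. The Gagliardo--Nirenberg inequality then gives
$$\|B\|_{W^{8,\infty}}\le C\|B\|_{L^\infty}^{1-\theta}\|B\|_{H^s}^\theta\le C\Lambda T^{-1/2+}.$$
For $F=\cP B$ we get $T\|F\|_{H^8}\le C(\beta^2+\eps T)\|B\|_{H^{10}}\le C\delta T^{0+}$.

We have $\cP(Z-\frac12\tau_3)=(Z+\frac12\tau_3)\cP$ and $[Z,\pa_X]=-\pa_T$. Hence $Y:=(Z-\frac12\tau_3)B$ satisfies
$$\cP Y+\ri\eps MY=\ri N'(B)(Y+\tfrac12\tau_3B)+\tfrac\ri2\tau_3N(B)+\eps H,$$
where $H$ is a linear combination of $\pa_X^jB$ with $j\le2$, $\pa_TB$ and $\pa_X\pa_TB$. For $k\le8$ it follows that
$$\frac d{dT}\|\pa_X^kY\|_{L^2}\le\frac{C\beta^2}T\|\pa_X^kY\|_{L^2}+CT^{-1+}\big(\|Y\|_{H^{k-1}}+\|B\|_{H^k}\big)+C\eps\|B\|_{H^{k+3}},$$
where the term $\|Y\|_{H^{k-1}}$ is absent for $k=0$. Induction on $k$ gives $\|ZB\|_{H^8}\le C\delta T^{0+}$.

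Since $\bar B\cdot N(B)$ is real and $M$ has a Hermitian symbol,
\begin{equation}\label{E:flux}
2\Re(\bar B\cdot F)=-\eps\pa_XJ_1,\qquad|J_1|\le C|B|(|B|+|\pa_XB|).
\end{equation}
The mass balance and $|J|\le|B|^2$ now give $\frac d{dT}\|\zeta B\|_{L^2}^2\le C\eps\|\zeta B\|_{L^2}\|B\|_{H^1}$. So $\|\zeta B\|_{L^2}\le C\delta T^{0+}$, and \eqref{E:rough} holds.

\emph{Step 2: sharp decay.} Apply Lemma \ref{L:ray} to $B$. Note that $\frac12T|B|^2\le Q\le\ell^{-1}T|B|^2$ for $|v|<1$. Fix $v_0$ and let $T_*:=\ell_0^{-60}$. By \eqref{E:r1},
$$Q(v_0,T_*)\le C\Lambda^2\ell_0^{-1}\big(\ell_0^6T_*^{0+}+T_*^{-1+}\big)\le C\Lambda^2\ell_0^4 .$$
Let $T_*\le T_1\le T_2\le2T_1$ and $h=\frac12T_1^{-1/3}\le\ell_0/2$. By \eqref{E:flux} the inner integral in \eqref{E:mm} is $O(\Lambda^2h^{-1}T^{-2+})$, so it can be absorbed in the error term. Then \eqref{E:mQ} and \eqref{E:mm} give
$$|Q(v_0,T_2)-Q(v_0,T_1)|\le C\Lambda^2\ell_0^{-2}T_1^{-1/6+}.$$
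Summing over dyadic intervals, we get $Q(v_0,T)\le C\Lambda^2\ell_0^4$ for all $T\ge T_*$. In other words, $|B|\le C\Lambda\ell^2T^{-1/2}$ wherever $\ell\ge T^{-1/60}$. With \eqref{E:r3} and \eqref{E:r2} this yields $\|B\|_{W^{2,\infty}}\le C\Lambda T^{-1/2}$.

In particular $\beta\le C\delta+C\delta^\theta\beta^{1-\theta}$, and hence $\beta\le C\delta$. For small $\delta$ this improves the assumption on $\beta$. By continuity $B$ exists on the whole interval, and $\Lambda\le C\delta$. Integrating the pointwise bound over $|v|\le2$ and using the first assertion of Lemma \ref{L:ray} gives $\|B\|_{H^2}\le C\delta$. This proves \eqref{E:dec}.

\emph{Step 3: the difference.} By \eqref{E:dec} for $B$ and for $A$,
\begin{equation}\label{E:PD}
|\cP D|\le C\delta^2T^{-1}|D|+\eps|MB|,\qquad\|MB\|_{L^2}+T^{1/2}\|MB\|_{L^\infty}\le C\delta .
\end{equation}
Thus $\frac d{dT}\|D\|_{L^2}\le\frac1{2T}\|D\|_{L^2}+C\delta\eps$, which gives the first bound in \eqref{E:diff}.

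For the second bound we may assume that $\eps$ is small. Let $T_1=\eps^{-1/2}$. For $T\le T_1$, interpolation between $L^2$ and $H^s$ gives $T^{1/2}\|D\|_{L^\infty}\le C\delta\eps^{1/4-}$. Let $T\ge T_1$. As the difference of $B$ and $A$, the function $D$ satisfies \eqref{E:rough} with $\Lambda=\delta$. Where $\ell\le T^{-1/60}$, estimate \eqref{E:r2} gives $T^{1/2}|D|\le C\delta\eps^{1/120}$.

At the remaining points $\ell_0\ge(\eps/2)^{1/60}$, and we take $h=\eps^{1/6}$. Then $m(T_1)\le Ch^{-1}\|D(T_1)\|_{L^2}^2\le C\delta^2\eps^{5/6}$. By \eqref{E:mm} and \eqref{E:PD},
$$m(T)\le C\delta^2\eps^{1/13}+C\int_{T_1}^T\Big(\frac{\delta^2}{T'}\,m+\delta\eps\,m^{1/2}\Big)dT' .$$
Gronwall's lemma for the square root of the right hand side gives $m^{1/2}\le C\delta(\eps^{1/26-}+\eps T)$. Finally, \eqref{E:mQ} shows that $T|D|^2\le2Q\le2m+C\delta^2\eps^{1/20-}$. This proves \eqref{E:diff}.
\end{proof}

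\subsection{Proof of Theorem \ref{T:long}}
We return to the original slow variables. Let $0\le T\le1/\eps$ and write $\hat T:=1+T$. For functions of $x$ we use the norms
$$\|f\|:=\eps^{1/2}\|f\|_{L^2(dx)},\qquad\|f\|_*:=\|f\|+\|Lf\| .$$
The Gagliardo--Nirenberg inequality reads
\begin{equation}\label{E:GN}
\|f\|_{L^\infty}\le C\eps^{-1/2}\|f\|^{3/4}\|f\|_*^{1/4}.
\end{equation}
Let $B$ solve \eqref{E:ext} with $B(\cdot,0)=A_0$. Define $\Psi$ by \eqref{E:Psi}, and put $f:=\eps^{-1}\Res(\Psi)$. By \eqref{E:ext}, a $T$-derivative of $B$ costs at most two $X$-derivatives. Therefore \eqref{E:res2} and \eqref{E:dec} give
\begin{equation}\label{E:Psib}
\begin{gathered}
\|\Psi\|_{L^\infty}\le C\delta\hat T^{-1/2},\qquad\|\pa_T\Psi\|_{L^\infty}\le C\delta\hat T^{-1/2+},\\
\|\Psi-\Phi B\|+\hat T^{1/2}\|\Psi-\Phi B\|_{L^\infty}\le C\delta\eps\hat T^{0+},\\
\|f\|+\|\pa_Tf\|\le C\delta(\eps\hat T^{-1+}+\eps^2\hat T^{0+})\le C\delta\eps\hat T^{-1+}.
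\end{gathered}
\end{equation}
The error $e=\psi-\Psi$ solves
\begin{equation}\label{E:err}
\ri\pa_Te=(\eps^{-1}L+W)e+\cN(\Psi+e)-\cN(\Psi)-f .
\end{equation}
By Section \ref{S:second}, its initial value $-\eps\psi_1-\eps^2\psi_2$ has the form
\begin{equation}\label{E:e0}
e(0)=\eps\sum_\iota g_\iota(x)b_\iota(\eps x),\qquad\sum_\iota\|g_\iota\|_{W^{2,\infty}}\le C,\qquad\|b_\iota\|_{H^3}\le C\delta,
\end{equation}
where each $g_\iota$ has a wavenumber. In particular $\|e(0)\|_*\le C\delta\eps$.

To control the nonlinear terms up to $T=1/\eps$ we need $\|e\|_{L^\infty}\le\delta\eps^{1/2}$. Energy estimates and \eqref{E:GN} give only $\eps^{1/2-}$. The next lemma provides the missing gain.

\begin{lemma}\label{L:lin}
Let $z$ solve $\ri\pa_Tz=(\eps^{-1}L+W)z+\cN'(\Psi)z-f$ with $z(0)=e(0)$. Then, for $0\le T\le1/\eps$,
$$\|z\|_*\le C\delta\eps^{1-},\qquad\|z\|_{L^\infty}\le C\delta\eps^{11/16-}.$$
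\end{lemma}
\begin{proof}
The pair $\mathbf z=(z,\bar z)$ solves the complex linear system
$$\ri\pa_T\mathbf z=\tau_3(\eps^{-1}L+W)\mathbf z+\cB\mathbf z+\mathbf f,\qquad\cB=\sigma\begin{pmatrix}2|\Psi|^2&\Psi^2\\-\bar\Psi^2&-2|\Psi|^2\end{pmatrix},$$
with $\mathbf f=(-f,\bar f)$. We consider this system for arbitrary $\C^2$-valued data. By \eqref{E:Psib} we have $|\cB|\le C\delta^2\hat T^{-1}$ and $|\pa_T\cB|\le C\hat T^{-1+}$. The first bound shows that the propagator has norm at most $C\eps^{0-}$ on $L^2$. For $\mu\in\R$ put
$$E_\mu(\mathbf z):=\|\mathbf z\|+\eps^{-1}\|(\tau_3L-\mu)\mathbf z\| .$$
Lemma \ref{L:sob} with $h=\eps$ gives
\begin{equation}\label{E:Emu}
\|\mathbf z\|_{L^\infty}\le C(1+|\mu|)^{1/2}\eps^{-1/4}E_\mu(\mathbf z).
\end{equation}
The function
$$(\ri\pa_T-\mu/\eps)\mathbf z=\eps^{-1}(\tau_3L-\mu)\mathbf z+(\tau_3W+\cB)\mathbf z+\mathbf f$$
solves the same system, with $\mathbf f$ replaced by $\ri(\pa_T\cB)\mathbf z+(\ri\pa_T-\mu/\eps)\mathbf f$. We draw two conclusions.

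First, take $\mu=0$ and zero data. The part of $\mathbf z$ generated by $\mathbf f$ then has $E_0\le C\delta\eps^{1-}$. By \eqref{E:Emu} it satisfies both claims.

Second, if $\mathbf f=0$, then uniformly in $\mu$
\begin{equation}\label{E:freq}
E_\mu(\mathbf z(T))\le C\eps^{0-}E_\mu(\mathbf z(0)).
\end{equation}
With $\mu=0$, this and the $L^2$-bound show that the propagator has norm at most $C\eps^{0-}$ for $\|\cdot\|_*$. The first claim follows.

By \eqref{E:e0}, linearity and symmetry, it remains to bound the supremum norm of the homogeneous solution with data $(\eps g\,b(\eps\cdot),0)$. Here $g$ has a wavenumber $\xi$, $\|g\|_{W^{2,\infty}}\le1$ and $\|b\|_{H^3}\le C\delta$. Expand $g=\sum_{m\ge1}c_m\varphi_m$ in the orthonormal eigenfunctions of $L$ with wavenumber $\xi$, where $L\varphi_m=\mu_m\varphi_m$. By the min-max principle $1+|\mu_m|$ is comparable to $m^2$, uniformly in $\xi$. Hence $\sum m^4|c_m|^2\le C$ and $\mean{|\varphi_m'|^2}\le Cm^2$.

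If $|\varphi|$ is periodic, Sobolev's inequality on each period gives $\|\varphi\,b(\eps\cdot)\|\le C\mean{|\varphi|^2}^{1/2}\|b\|_{H^1}$. Since
$$(L-\mu_m)\big(\varphi_mb(\eps\cdot)\big)=-2\eps\varphi_m'b'(\eps\cdot)-\eps^2\varphi_mb''(\eps\cdot),$$
we get $E_{\mu_m}(\varphi_mb(\eps\cdot),0)\le C\delta m$. By \eqref{E:freq} and \eqref{E:Emu}, the terms with $m\le m_0$ contribute at most
$$C\delta\eps^{3/4-}\sum_{m\le m_0}m^2|c_m|\le C\delta\eps^{3/4-}m_0^{1/2}$$
to the supremum norm. The remaining part of the data is $O(\delta\eps m_0^{-2})$ in $\|\cdot\|$ and $O(\delta\eps)$ in $\|\cdot\|_*$. By \eqref{E:GN} it contributes at most $C\delta\eps^{1/2-}m_0^{-3/2}$. Now choose $m_0=\eps^{-1/8}$.
\end{proof}

\emph{The upper bounds.} By \eqref{E:e0} we have $\|e(0)\|_{L^\infty}\le C\delta\eps$. Consider a subinterval of $[0,1/\eps]$ starting at $0$ on which $\|e\|_{L^\infty}\le\delta\eps^{1/2}$. There $\Psi$, $\psi$ and $\Psi+z$ are all bounded by $C\delta\hat T^{-1/2}$. So \eqref{E:err} gives $\frac d{dT}\|e\|\le C\delta^2\hat T^{-1}\|e\|+\|f\|$, and hence
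\begin{equation}\label{E:eL2}
\|e\|\le C\delta\eps\hat T^{0+}.
\end{equation}
Next we differentiate \eqref{E:err} in $T$. The nonlinear term becomes
$$\cN'(\psi)\pa_Te+\big(\cN'(\psi)-\cN'(\Psi)\big)\pa_T\Psi,$$
which is bounded by $C\delta^2\hat T^{-1}|\pa_Te|+C\hat T^{-1+}|e|$. As $\|\pa_Te(0)\|\le C\delta$, Duhamel's formula gives $\|\pa_Te\|\le C\delta\eps^{0-}$. Then \eqref{E:err} yields $\|e\|_*\le C\delta\eps^{1-}$.

To compare $e$ with $z$ we use
$$|\cN(\Psi+e)-\cN(\Psi)-\cN'(\Psi)z|\le C\delta^2\hat T^{-1}|e-z|+C\delta\hat T^{-1/2}|z|^2 .$$
Gronwall's lemma and Lemma \ref{L:lin} give
$$\|e-z\|\le C\eps^{0-}\int_0^{1/\eps}\hat T^{-1/2}\|z\|_{L^\infty}\|z\|\,dT\le C\delta\eps^{19/16-}.$$
Since $\|e-z\|_*\le C\delta\eps^{1-}$, inequality \eqref{E:GN} yields $\|e-z\|_{L^\infty}\le C\delta\eps^{41/64-}$. Altogether
\begin{equation}\label{E:einf}
\|e\|_{L^\infty}\le C\delta\eps^{5/8}\le C\delta\eps^{1/8}\hat T^{-1/2}.
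\end{equation}
For small $\eps$ this improves the assumption on $e$. Thus \eqref{E:eL2} and \eqref{E:einf} hold on all of $[0,1/\eps]$.

Now write
$$\psi-\Phi A=e+(\Psi-\Phi B)+\Phi D .$$
For $t\le\eps^{-2}$ the bounds \eqref{E:L2} and \eqref{E:Linf} follow from \eqref{E:eL2}, \eqref{E:einf}, \eqref{E:Psib} and \eqref{E:diff}. For $t\ge\eps^{-2}$ the bound \eqref{E:L2} follows from the conservation of mass for $u$ and for $A$.

\emph{The lower bound.} By the conservation of mass and momentum, $\|\pa_XA\|_{L^2}\ge K_0\|A\|_{L^2}$ at all times. The leading coefficient of $M$ is $\frac12\omega''(k_0)I\ne0$. So, if $K_0$ is large enough, $(MA,A)$ has the sign of $\omega''(k_0)$ and
$$|(MA,A)|\ge\|A\|_{L^2}^2=\delta^2\|a\|_{L^2}^2 .$$
Since $(N(A),A)$ is real, \eqref{E:CME}, \eqref{E:ext} and Proposition \ref{P:decay} give
\begin{align*}
\frac d{dT}(D,A)&=-\ri\eps(MA,A)-\ri\eps(D,MA)+\ri(N(B)-N(A),A)-\ri(D,N(A))\\
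&=-\ri\eps(MA,A)+O(\delta^2\eps^2\hat T+\delta^4\eps).
\end{align*}
If $\delta$ and $\eps\hat T$ are small enough depending on $a$, integration gives $\|D\|_{L^2}\ge\frac12\delta\|a\|_{L^2}\,\eps T$.

The matrix $\Phi^*\Phi-I$ has a bounded primitive. An integration by parts therefore gives $\|\Phi D\|\ge\|D\|_{L^2}-C\eps\|D\|_{H^1}$. With \eqref{E:eL2} and \eqref{E:Psib} we obtain
$$\|u-\uapp\|_{L^2}=\|\psi-\Phi A\|\ge\tfrac12\delta\|a\|_{L^2}\,\eps T-C\delta\eps\hat T^{0+}.$$
This proves \eqref{E:low}. \qed

\section{Discussion}\label{S:disc}

The spectral gap cannot be dropped from Theorem \ref{T:long}. Take $V=W=0$, $\sigma=1$ and $A_0=(a,0)^T$ with a Gaussian $a$ of any amplitude. In the variable $y=X-2k_0T$ the solution of the CMEs is $A_+=a(y)e^{-\ri|a(y)|^2T}$, $A_-=0$. By Galilean invariance the exact solution is $\psi=e^{\ri k_0x}b(y,T)$, where $\ri\pa_Tb+\eps\pa_y^2b=|b|^2b$. Conservation of energy gives $\|b\|_{H^1}\le C\eps^{-1/2}$. An integration by parts away from the critical point of $|a|^2$ then shows that $(b,A_+)_{L^2}\to0$ if $\eps^{1/2}T\to\infty$. Thus $\|u-\uapp\|_{L^2}\to\sqrt2\|a\|_{L^2}$ whenever $\eps^{3/2}t\to\infty$, long before the time scale $\eps^{-2}$.

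The breakdown at $t\sim\eps^{-2}$ in \eqref{E:low} is caused by the term $\eps MB$ alone. By \eqref{E:eL2} and \eqref{E:Psib}, the ansatz \eqref{E:uapp} built from the extended CMEs has an $L^2$-error $O(\eps^{1-})$ on the whole interval $[0,\eps^{-2}]$.

Two questions remain open. For large envelopes, including gap solitons, we have proved only the logarithmic time scale of Theorem \ref{T:gen}. We expect that anything longer depends on the stability of the particular solution of the CMEs. Also, we have not optimized the Sobolev index $s$ or the term $\eps^{1/120}$ in \eqref{E:Linf}. On intervals of length $O(\eps^{-1})$, Theorem \ref{T:gen} replaces this term by $\eps$. We do not know whether that is possible up to $t=\eps^{-2}$.

\begin{thebibliography}{99}
\bibitem{AW} A. B. Aceves and S. Wabnitz, Self-induced transparency solitons in nonlinear refractive periodic media, Phys. Lett. A 141 (1989).
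\bibitem{AS} J. Arbunich and C. Sparber, Rigorous derivation of nonlinear Dirac equations for wave propagation in honeycomb structures, arXiv:1610.08542.
\bibitem{BLZ} W. Bao, Y. Lu and Z. Zhang, Convergence rates in the nonrelativistic limit of the cubic Klein--Gordon equation, SIAM J. Math. Anal. 56 (2024).
\bibitem{CL} T. Candy and H. Lindblad, Long range scattering for the cubic Dirac equation on $\R^{1+1}$, arXiv:1606.08397.
\bibitem{Ca} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, AMS, 2003.
\bibitem{Da} E. Danesi, Rigorous derivation of an effective model for periodic Schr\"odinger equations with linear band crossing of Dirac type, arXiv:2603.17747.
\bibitem{De} J.-M. Delort, Existence globale et comportement asymptotique pour l'\'equation de Klein--Gordon quasi lin\'eaire \`a donn\'ees petites en dimension 1, Ann. Sci. \'Ecole Norm. Sup. 34 (2001).
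\bibitem{DH} T. Dohnal and L. Helfmeier, Justification of the coupled mode asymptotics for localized wavepackets in the periodic nonlinear Schr\"odinger equation, arXiv:1602.04121.
\bibitem{DW} T. Dohnal and L. Wahlers, Coupled mode equations and gap solitons in higher dimensions, arXiv:1810.04944.
\bibitem{Ea} M. S. P. Eastham, \emph{The Spectral Theory of Periodic Differential Equations}, Scottish Academic Press, 1973.
\bibitem{FW} C. L. Fefferman and M. I. Weinstein, Wave packets in honeycomb structures and two-dimensional Dirac equations, arXiv:1212.6072.
\bibitem{GMS} J. Giannoulis, A. Mielke and C. Sparber, Interaction of modulated pulses in the nonlinear Schr\"odinger equation with periodic potential, J. Differential Equations 245 (2008).
\bibitem{GWH} R. H. Goodman, M. I. Weinstein and P. J. Holmes, Nonlinear propagation of light in one-dimensional periodic structures, J. Nonlinear Sci. 11 (2001).
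\bibitem{IT} M. Ifrim and D. Tataru, Global bounds for the cubic nonlinear Schr\"odinger equation (NLS) in one space dimension, Nonlinearity 28 (2015).
\bibitem{Ka} T. Kato, On nonlinear Schr\"odinger equations, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987).
\bibitem{Kl} S. Klainerman, Global existence of small amplitude solutions to nonlinear Klein--Gordon equations in four space-time dimensions, Comm. Pure Appl. Math. 38 (1985).
\bibitem{LS} H. Lindblad and A. Soffer, A remark on asymptotic completeness for the critical nonlinear Klein--Gordon equation, Lett. Math. Phys. 73 (2005).
\bibitem{Pe} D. Pelinovsky, Survey on global existence in the nonlinear Dirac equations in one dimension, arXiv:1011.5925.
\bibitem{SU} G. Schneider and H. Uecker, Nonlinear coupled mode dynamics in hyperbolic and parabolic periodically structured spatially extended systems, Asymptot. Anal. 28 (2001).
\end{thebibliography}
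\end{document}
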